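\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{\mathbf u}
\newcommand{\T}{^{\mathsf T}}

\title{Endomorphisms of distance-regular graphs\\ of diameter three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a pseudocore if each of its endomorphisms is an automorphism or maps onto a clique. We prove that, with finitely many exceptions, the only non-bipartite distance-regular graphs of diameter three that are not pseudocores are Hamming graphs. Hence all but finitely many distance-regular graphs of diameter three are core-complete. This carries Roberson's theorem on strongly regular graphs to the next diameter, and removes the antipodality hypothesis from the diameter-three theorem of Ge, Knauer and Koolen when the valency is large. The coset graph of the extended ternary Golay code shows that exceptions to the pseudocore statement do occur.
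\end{abstract}

\section{Introduction}

The \emph{core} of a finite graph $X$ is its smallest retract. The graph is \emph{core-complete} if its core is $X$ itself or a complete graph. It is a \emph{pseudocore} if every endomorphism is an automorphism or has a clique as its image. Pseudocores are core-complete.

Cameron and Kazanidis~\cite{CK} showed that rank-three graphs are core-complete, and Godsil and Royle~\cite{GR} did the same for distance-transitive graphs and for triangle-free distance-regular graphs. Van Dam, Koolen and Tanaka~\cite[Problem~45]{VDKT} asked for a description of the core-complete distance-regular graphs. In diameter two the answer is Roberson's theorem~\cite{Rob} that primitive strongly regular graphs are pseudocores.

Geertsema, Godsil and Guo~\cite{GGG} took up diameter three. They derived necessary conditions for a proper endomorphism and used them to treat many individual intersection arrays. Ge, Knauer and Koolen~\cite{GKK} then proved that non-bipartite \emph{antipodal} distance-regular graphs of diameter three or four are pseudocores. They also found a distance-regular graph that is not core-complete in each even diameter at least four, and asked whether there is one of odd diameter. Three is thus the smallest diameter left open, and the difficulty lies with the primitive graphs.

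Our main theorem settles diameter three for large valency, with no assumption of symmetry or imprimitivity.

\begin{theorem}\label{thm:main}
There is a constant $k_0$ such that every non-bipartite distance-regular graph of diameter three and valency at least $k_0$ is a pseudocore or a Hamming graph $H(3,q)$.
\end{theorem}

Hamming graphs and bipartite graphs have complete cores, and there are finitely many graphs of diameter three and bounded valency. This gives the following.

\begin{corollary}\label{cor:main}
All but finitely many distance-regular graphs of diameter three are core-complete.
\end{corollary}

For $q\ge3$ the graph $H(3,q)$ is not a pseudocore. Neither is the coset graph of the extended ternary Golay code, so Theorem~\ref{thm:main} needs its bound on the valency, see Proposition~\ref{prop:golay}. We do not compute $k_0$, and we do not decide whether Corollary~\ref{cor:main} has any exceptions.

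The proof starts, as in~\cite{Rob,GGG,GKK}, from the fact that an endomorphism pulls back the eigenspace of the smallest eigenvalue into itself. Roberson's sign argument does not extend to diameter three in general, and we replace it by inequalities for the sizes of the fibers, see Lemma~\ref{lem:fiber}. These exclude images of diameter three. For images of diameter two they force the smallest eigenvalue to be $-k/(a_1+1)$, and then force the intersection array of a dual polar graph or a Hamming graph. A vanishing Krein parameter rules out the former.

As an application, we extend the pseudocore theorem of~\cite{GKK} to antipodal graphs of diameter six and large valency, see Corollary~\ref{cor:six}.

\section{Preliminaries}

Until Section~\ref{sec:examples}, $X$ is a non-bipartite distance-regular graph of diameter three, with valency $k$, intersection numbers $a_i,b_i,c_i$ and eigenvalues $k>\theta_1>\theta_2>-m$. We follow the notation of~\cite{BCN}. In particular $\Gamma_i(x)$ is the set of the $k_i$ vertices at distance $i$ from $x$, $\Gamma(x)=\Gamma_1(x)$, and $A_i=p_i(A)$ are the distance matrices. We write $E_j$ for the orthogonal projection onto the $\theta_j$-eigenspace and $\one_S$ for the characteristic vector of $S$.

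Let $w_i=p_i(-m)/k_i$ be the cosines of $-m$, so $w_1=-m/k$. Choose unit vectors $\uu_x$ with $\langle\uu_x,\uu_y\rangle=w_{\dist(x,y)}$. A \emph{Delsarte clique} is a clique of size $1+k/m$; its vectors sum to zero. The graph is \emph{geometric} if its edges can be partitioned into Delsarte cliques, called \emph{lines}. We use the following known results.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item We have $w_1<0<w_2<1$ and $w_3<0$, see \textup{\cite[Lemmas~7 and~8]{GKK}}.
\item \textup{(Ne\v set\v ril, see \cite[Lemma~5]{GKK})} An endomorphism of $X$ that is injective on every neighborhood is an automorphism.
\item \textup{\cite[Corollary~13]{GKK}} If $w_1=w_3$, then $X$ is a pseudocore.
\item \textup{\cite[Theorem~1.2]{KB}} For each $m_0$, only finitely many distance-regular graphs of diameter three with smallest eigenvalue at least $-m_0$ are not geometric.
\end{enumerate}
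\end{lemma}

The next lemma is due to Roberson~\cite{Rob} in diameter two and to Geertsema, Godsil and Guo~\cite{GGG} in general.

\begin{lemma}\label{lem:pullback}
If $\phi$ is an endomorphism of $X$, then $\sum_{x'\in\Gamma_i(x)}\uu_{\phi x'}=k_iw_i\uu_{\phi x}$ for all $x$ and $i$.
\end{lemma}

\begin{proof}
We have $\sum_{x,x'}(A+mI)(x,x')\langle\uu_{\phi x},\uu_{\phi x'}\rangle=|X|(kw_1+m)=0$. Since $A+mI\succeq0$, each coordinate of $x\mapsto\uu_{\phi x}$ lies in the $(-m)$-eigenspace.
\end{proof}

It is convenient to rescale the cosines. Define the positive numbers
\[
t=\frac{1-w_2}{w_2-w_1},\qquad \gamma=\frac{w_2}{w_2-w_1},\qquad \rho=\frac{w_2-w_3}{w_2-w_1},
\]
and put
\[
s=t+1,\quad K=k+m,\quad c=\gamma K,\quad \delta=a_1-t,\quad \psi=\frac{c_3}{c},\quad P=\frac1\rho-1,\quad \Lambda=\gamma|X|.
\]
Let $H=-tI+A+\rho A_3$ and $G=\gamma J-H$. Then $(w_2-w_1)G$ is the Gram matrix of the $\uu_x$, so $G$ is a positive multiple of the projection onto the $(-m)$-eigenspace. Hence $H\one=\Lambda\one$ and $(A+mI)H=cJ$. The entries of the last identity read
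\begin{equation}\label{eq:c}
c=k-tm=m+\delta=c_2+\rho b_2=\rho(a_3+m).
\end{equation}
Therefore $c>c_2$, and
\begin{equation}\label{eq:basic}
k=\delta+sm,\quad b_1=s(m-1),\quad cP=sm-c_3,\quad
\Lambda-k+t=\rho k_3=\frac{(c-c_2)kb_1}{c_2c_3}.
\end{equation}
Note that $\delta=0$ if and only if $m=k/(a_1+1)$.

Let $\theta\in\{\theta_1,\theta_2\}$. As $H$ and $J$ vanish on the $\theta$-eigenspace,
\begin{equation}\label{eq:p23}
\rho p_3(\theta)=t-\theta,\qquad p_2(\theta)=(\theta-t)P-s.
\end{equation}
Also $c_2p_2(\theta)=\theta^2-a_1\theta-k=(\theta-t)(\theta-\delta)-sc$. So $\theta_1$ and $\theta_2$ are the roots of
\begin{equation}\label{eq:quadratic}
(\theta-t)(\theta-\delta-c_2P)=s(c-c_2).
\end{equation}
In particular $\theta_1>t$, and
\begin{equation}\label{eq:theta}
\theta_1=\delta+c_2P+(c-c_2)\eta,\qquad\text{where }\eta=\frac{s}{\theta_1-t}>0.
\end{equation}

We need two quadratic forms. If $L$ is the adjacency matrix of the graph induced on $\Gamma(z)$, then $G$ restricts to $\gamma J+tI-L$ on $\Gamma(z)$. This gives Terwilliger's bound $t$ on the second eigenvalue of $L$ \cite[Theorem~4.4.3]{BCN}, that is,
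\begin{equation}\label{eq:local}
g\T Lg\le t\|g\|^2+\frac\delta k(\one\T g)^2\qquad\text{for all }g\in\mathbb R^{\Gamma(z)}.
\end{equation}
For a set $S$ of vertices and $\theta\in\mathbb R$, let
\[
\Phi_\theta(S)=\one_S\T(A+mI)(A-\theta I)\one_S-K(k-\theta)\frac{|S|^2}{|X|}.
\]
The spectral decomposition of $A$ gives
\begin{equation}\label{eq:Phi}
\Phi_{\theta_1}(S)\le0,\qquad \Phi_{\theta_2}(S)=(\theta_1+m)(\theta_1-\theta_2)\|E_1\one_S\|^2.
\end{equation}

Finally, $\theta_1/k$ is small when $m$ is large. A bound of this kind was recently obtained by Hong, Hu and Lv~\cite{HHL}. The version we need has a short proof.

\begin{lemma}\label{lem:theta}
If $\rho<1$, then $\theta_1\le3k/\sqrt m$.
\end{lemma}

\begin{proof}
Let $\sigma_i=p_i(\theta_1)/k_i$. The Krein condition $\sum_ik_i\sigma_i^2w_i\ge0$ and $w_3<0$ give
\[
m\sigma_1^2\le1+k_2w_2\sigma_2^2=1+\frac{c\,p_2(\theta_1)\sigma_2}{ks},
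\]
where we used $k_2w_2=p_2(-m)=(m-1)c/c_2$. If $\sigma_2<0$, then $|p_2(\theta_1)|\le s$ by~\eqref{eq:p23}, so $m\sigma_1^2\le2$.

Suppose $\sigma_2\ge0$. By \eqref{eq:basic} and \eqref{eq:p23}, $c\,p_2(\theta_1)\le sm\theta_1$. Moreover $k^2b_1(\sigma_1^2-\sigma_2)=(k-\theta_1)(k+\theta_1+a_1\theta_1)>0$. Hence $m\sigma_1^2\le1+m\sigma_1^3$. The triangle inequality for the unit vectors representing $\theta_1$ gives $1-\sigma_3\le9(1-\sigma_1)$, and $\sigma_3<0$ by~\eqref{eq:p23}. So $1-\sigma_1>1/9$ and $m\sigma_1^2\le9$.
\end{proof}

\section{The fibers of an endomorphism}\label{sec:fibers}

Suppose that $X$ is not a pseudocore. Fix a non-bijective endomorphism $\phi$ whose image $C$ is not a clique. Distances are always measured in $X$. For any vertex $y$ of $X$, let
\[
F_y=\phi^{-1}(y),\quad N_y=\phi^{-1}(\Gamma(y)),\quad M_y=\phi^{-1}(\Gamma_2(y)),\quad B_y=\phi^{-1}(\Gamma_3(y)).
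\]
Let $n_x(S)$ be the number of neighbors of $x$ whose image lies in $S$, and write $n_x(y)=n_x(\{y\})$. Lemma~\ref{lem:pullback} gives $\sum_{x'\sim x}H(y,\phi x')+mH(y,\phi x)=c$ for all $x$ and $y$. Thus
\begin{align}
n_x(\Gamma(y))&=\delta+t\,n_x(y)&&\text{if }x\in N_y,\label{eq:N}\\
n_x(\Gamma(y))+\rho\,n_x(\Gamma_3(y))&=c&&\text{if }x\in M_y,\label{eq:M}\\
n_x(\Gamma_3(y))=a_3,\qquad n_x(\Gamma_2(y))&=c_3&&\text{if }x\in B_y.\label{eq:B}
\end{align}
Summing the same identity over $x$ gives
\begin{equation}\label{eq:sizes}
|N_y|+\rho|B_y|=\Lambda+t|F_y|.
\end{equation}
By Lemma~\ref{lem:known}(ii), there are $x$ and $y\in\Gamma(\phi x)$ with $n_x(y)=0$. So $\delta$ is a non-negative integer by~\eqref{eq:N}, and $t$ is a positive integer. The eigenvalue $-m=-1-b_1/s$ is rational, so $m\ge2$ is an integer.

Call $z\in C$ \emph{dominating} if it is adjacent to all other vertices of $C$. For $z\in C$ put
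\[
f=|F_z|,\qquad r=\frac{kf}{\Lambda+tf},\qquad\text{so that}\qquad f=\frac{\Lambda r}{k-tr}.
\]
When $B_z=\emptyset$, the number $r$ is the average of $n_x(z)$ over $N_z$. The set $F_z$ is independent, so Hoffman's bound gives $f\le m\Lambda/c$, that is, $r\le m$. In case of equality $n_x(z)=m$ for all $x\notin F_z$, so $z$ is dominating. Conversely, if $z$ is dominating, then $|X|=f+|N_z|$, and~\eqref{eq:sizes} gives $r=m$.

\begin{lemma}\label{lem:fiber}
We have $\rho<1$, and the following hold for every $z\in C$.
\begin{enumerate}
\item $\Phi_\theta(F_z)\ge fk(m-r)(tr-\theta)/(k-tr)$ for all $\theta$. In particular, $tr\le\theta_1$ unless $z$ is dominating.
\item $tk(m-r)(1-1/r)\le\rho^2k_3\,(tr+m-c_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F_z$. The vector $A\one_F$ has sum $kf$ and is supported on $N_z$, so $\|A\one_F\|^2\ge kfr$ by~\eqref{eq:sizes}. Also $Kf/|X|=cr/(k-tr)$. Hence
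\[
\frac{\Phi_\theta(F)}f\ge kr-m\theta-\frac{(k-\theta)cr}{k-tr}=\frac{k(m-r)(tr-\theta)}{k-tr}.
\]
Together with \eqref{eq:Phi}, this proves (i).

The function $g(x)=G(z,\phi x)$ is a $(-m)$-eigenvector and $\one_F\T g=(\gamma+t)f$. By~\eqref{eq:sizes},
\[
\|g\|^2=tsf+(1-\gamma)\Lambda-\rho(1-\rho)|B_z|.
\]
The squared norm $G_0$ of a row of $G$ is given by the same formula with $1$ and $k_3$ in place of $f$ and $|B_z|$. The projection onto the $(-m)$-eigenspace is $(\gamma+t)G/G_0$, and $\one_F\T G\one_F\le f(\gamma f+t)$ because $F$ is independent. Applying the Cauchy--Schwarz inequality to $g$ and the projection of $\one_F$, we obtain $(\gamma+t)fG_0\le(\gamma f+t)\|g\|^2$. As $1-\gamma=sm/K$, this rearranges to
\begin{equation}\label{eq:CS}
\frac{ts}K(f-1)(m\Lambda-cf)\le\rho(1-\rho)\bigl[(\gamma+t)fk_3-(\gamma f+t)|B_z|\bigr].
\end{equation}
The left side is non-negative. Since $B_z\subseteq\Gamma_3(x)$ for $x\in F$, the bracket is positive whenever $f>1$. Some fiber has $f>1$, so $\rho\le1$. The value $\rho=1$ means $w_1=w_3$, which Lemma~\ref{lem:known}(iii) excludes.

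Now drop the term with $|B_z|$ from~\eqref{eq:CS} and use $\gamma+t=sk/K$. Substituting $m\Lambda-cf=\Lambda k(m-r)/(k-tr)$ and $(1-1/f)\Lambda=\rho k_3+k(1-1/r)$ gives
\[
t(m-r)\bigl(\rho k_3+k(1-1/r)\bigr)\le(1-\rho)\rho k_3(k-tr).
\]
This is (ii), because $(1-\rho)(k-tr)-t(m-r)=\rho(tr+m-c_3)$.
\end{proof}

Thus $P>0$. From \eqref{eq:c} and \eqref{eq:theta} we get $a_3>\delta$ and $\theta_1>\delta$.

\section{Geometric graphs}

The following proposition deals with bounded $m$ when $\delta>0$. Related results for particular geometries appear in~\cite{GR,HLW}.

\begin{proposition}\label{prop:geometric}
Suppose that $\delta>0$ and that every edge of $X$ lies in exactly one Delsarte clique. Then $X$ is a pseudocore.
\end{proposition}

\begin{proof}
The Delsarte cliques are the lines, and every vertex is on $m\ge2$ of them. The entries of a row of $H$ over a line sum to $\gamma(1+k/m)=c/m$. So a vertex outside a line has either $0$ or exactly $\alpha:=c/m>1$ neighbors on it. An endomorphism $\phi$ maps each line bijectively onto a line.

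Suppose $\phi x=\phi x'$ with $\dist(x,x')=2$. We claim that all lines through $x$ have the same image. Let $y$ be a common neighbor of $x$ and $x'$, and let $\ell$ be a line through $x$ whose image differs from that of the line $xy$. Since $\alpha\ge2$, the vertex $y$ has a neighbor $y'\ne x$ on $\ell$. Let $\ell'$ be the line $yy'$. Then $\phi x\notin\phi\ell'$, for otherwise $\phi\ell'$ would equal both $\phi(xy)$ and $\phi\ell$. Thus $x$ and $x'$ each have $\alpha$ neighbors on $\ell'$, and both sets map onto the $\alpha$ neighbors of $\phi x$ on $\phi\ell'$. Hence $x'\sim y'$, and $\ell$ meets $\Gamma(x')$. Repeating the argument with $y'$ in place of $y$ shows that every line through $x$ meets $\Gamma(x')$. This contradicts $b_2>0$, so no such $\ell$ exists.

If $\phi$ is not an automorphism, such a vertex $x$ exists by Lemma~\ref{lem:known}(ii). By the claim, every neighbor of $x$ also shares its image with a vertex at distance two. By connectivity, all lines have the same image.
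\end{proof}

Suppose that $X$ is geometric and $\delta>0$. The $\alpha$ neighbors that a vertex $y$ has on a line lie on distinct lines through $y$, so $\alpha\le m$. A Delsarte clique that is not a line meets each line in at most $\alpha$ vertices, so it has at most $1+m(\alpha-1)\le m^2$ vertices. Hence Proposition~\ref{prop:geometric} applies when $k\ge m^3$.

From now on we assume that Theorem~\ref{thm:main} is false. Then there is a sequence of pairs $(X,\phi)$ as in Section~\ref{sec:fibers}, with $k\to\infty$, in which no $X$ is a Hamming graph. All asymptotic notation refers to this sequence. We pass to subsequences and discard finitely many terms without comment. By Lemma~\ref{lem:known}(iv) and the previous paragraph, we are in one of two cases.
\begin{enumerate}[label=(\Roman*)]
\item $m\to\infty$. Then $\theta_1=o(k)$ by Lemma~\ref{lem:theta}. So $\delta=o(k)$, $k=(1+o(1))sm$ and $c\le(\frac12+o(1))k$.
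\item $m$ is constant, $\delta=0$, $X$ is geometric, and $s=k/m\to\infty$.
\end{enumerate}

\section{Images of diameter three}

The first step in the next proof is close to the argument of~\cite{GGG} for graphs whose last subconstituents are connected.

\begin{proposition}\label{prop:three}
No two vertices of $C$ are at distance three.
\end{proposition}

\begin{proof}
Suppose otherwise. Then no vertex of $C$ is dominating. We first show that some $\Gamma_3(x)$ induces a disconnected graph. Assume not. By~\eqref{eq:B}, $B_{\phi x}$ induces an $a_3$-regular subgraph of $\Gamma_3(x)$, so it is empty or equal to $\Gamma_3(x)$. Suppose that it is non-empty and $x'\sim x$. As $a_3>0$, there is $v\in\Gamma_3(x)\cap\Gamma_3(x')$. Then $x\in B_{\phi v}$, hence $x'\in B_{\phi v}$, and $B_{\phi x'}\neq\emptyset$. By connectivity $\phi$ preserves distance three. Since $b_2>0$, it cannot identify two vertices at distance two. This contradicts Lemma~\ref{lem:known}(ii).

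Interlacing now gives $a_3\le\theta_1$, that is, $c_3\ge k-\theta_1$. Since $b_2p_2(\theta_1)=(\theta_1-a_3)p_3(\theta_1)\le0$, we have $\theta_1^2\le a_1\theta_1+k$. In case (II) this gives $\theta_1\le k/m+O(1)$. If moreover $m=2$, then $c_2<c=2$, so $X$ is the line graph of a graph of girth at least five. Then $c_3\le4$, contrary to $c_3\ge k-\theta_1$. Thus in both cases
\[
t<\theta_1\le(\tfrac13+o(1))k,\qquad \theta_1+m\le(\tfrac12+o(1))k,\qquad tc=o(k^2).
\]
In particular $c_3>\theta_1+m$. By Lemma~\ref{lem:fiber}, every fiber has $r<1$. As $k-t>b_1$ and $c_3>k/2$, this means by~\eqref{eq:basic} that
\[
f<\frac{\Lambda}{k-t}=1+\frac{\rho k_3}{k-t}<\frac{2c}{c_2}.
\]

Choose $x$ and $z=\phi x$ with $n_0:=|F_z\cap\Gamma_2(x)|\ge1$. Lemma~\ref{lem:pullback} gives $\sum_{v\in\Gamma_2(x)}H(z,\phi v)=0$, so $|N_z\cap\Gamma_2(x)|=tn_0$. Each vertex of $F_z\cap\Gamma_2(x)$ has $a_2$ neighbors in this set, and any two of them have at most $c_2$ common neighbors. By the Cauchy--Schwarz inequality,
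\[
a_2^2\le t\bigl(a_2+c_2(n_0-1)\bigr)<t(a_2+2c).
\]
But \eqref{eq:c} gives $a_2=c_3-m+c_2P\ge(\frac12-o(1))k$. So $a_2(a_2-t)\ge(\frac1{12}-o(1))k^2$, contradicting $tc=o(k^2)$.
\end{proof}

\section{Images of diameter two}

Let $Q=\{y\in V(X):B_y=\emptyset\}$. By Proposition~\ref{prop:three}, $C\subseteq Q$. Among the non-dominating vertices of $C$, \emph{fix a vertex $z$ whose fiber is largest}. From now on $f$ and $r$ refer to this vertex, so $r<m$ and $tr\le\theta_1$.

Take $z'\in C\cap\Gamma_2(z)$ and $y\in\Gamma(z)\cap\Gamma_3(z')$. Then $y\notin Q$. A vertex of $F_{z'}$ has $c$ neighbors in $N_z$ by~\eqref{eq:M}, and they are among its $c_3$ neighbors in $M_y$. Hence
\begin{equation}\label{eq:psi1}
\Gamma(z)\not\subseteq Q\qquad\text{and}\qquad\psi\ge1.
\end{equation}

\begin{lemma}\label{lem:r}
\begin{enumerate}
\item If $C$ has no dominating vertex, then $r\ge c/c_2$.
\item If $C$ has a dominating vertex, then $\delta>0$, $t\to\infty$ and $r\to\infty$. There are at most $c/m$ dominating vertices.
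\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g(y)=|F_y|$ for $y\in\Gamma(z)$. We evaluate $\sum_{y\sim z}|F_y||N_y|$ first by~\eqref{eq:sizes}, and then by sorting the neighbors of $y$ according to their distance from $z$. This gives
\[
\Lambda|N_z|+t\|g\|^2\le f|N_z|+g\T Lg+c_2f|M_z|.
\]
By~\eqref{eq:local}, $|N_z|(\Lambda-f-\delta|N_z|/k)\le c_2f|M_z|$. Here $|N_z|=kf/r$, the bracket equals $fs(m-r)/r$, and $|M_z|=fsk(m-r)/(cr)$. Hence $c\le c_2r$.

(ii) Let $z^*$ be dominating. Recall that $n_x(z^*)=m$ for all $x\notin F_{z^*}$. Applying~\eqref{eq:M} to a vertex of $M_z$ shows that there are at most $c/m$ dominating vertices.

Suppose $\delta=0$. Then $X-F_{z^*}$ is $tm$-regular, and so is its proper subgraph induced on $M_z$. Thus $\theta_1\ge tm$ by interlacing. Since $P=s-\psi\le t$, equation~\eqref{eq:theta} gives $t\le\eta\le s/(t(m-1))$. This forces $k\le6$.

So $\delta>0$, and we are in case (I). By~\eqref{eq:local} the graph on $\Gamma(z)$ is connected. It therefore contains an induced path $z^*,y',y$, and $y\notin C$. For $x\in F_z$, equation~\eqref{eq:N} gives $n_x(y')\le n_x(\Gamma(y))=\delta$ and $m\le n_x(\Gamma(y'))\le s\delta$. As $\delta<\theta_1=O(s\sqrt m)$, we get $s\to\infty$, and so $c=o(sm)$.

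The fibers of the dominating vertices have total size at most $\Lambda$, and $C$ has at most $k$ other vertices. Hence $f\ge(|X|-\Lambda)/k=\Lambda sm/(ck)$, and
\[
\frac1r=\frac\Lambda{kf}+\frac tk\le\frac c{sm}+\frac1m\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:psi}
In case \textup{(I)} we have $\psi\to1$ and $r\to\infty$. In case \textup{(II)} we have $\psi=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:r}, $r>1$. Put $\zeta=c_2/c$, $V=(tr-\delta)/c$ and $T=t(m-r)/c$, so that $P=T+V-(\psi-1)$. By~\eqref{eq:basic}, Lemma~\ref{lem:fiber}(ii) reads
\[
\zeta T\Bigl(1-\frac1r\Bigr)\le(1-\zeta)\Bigl(1-\frac1m\Bigr)\frac{P+\psi}{\psi}\cdot\frac{V-(\psi-1)}{P+1}.
\]
In particular $V>\psi-1$. As $V\le P+\psi$ and $\psi\ge1$, the last fraction is at most $V/(P+\psi)$. So
\begin{equation}\label{eq:zeta}
\frac\zeta{1-\zeta}\,T\Bigl(1-\frac1r\Bigr)\le\Bigl(1-\frac1m\Bigr)\frac V\psi.
\end{equation}
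If $C$ has no dominating vertex, then $\zeta\ge1/r$, and \eqref{eq:zeta} gives $T\le rV/\psi$. Hence
\begin{equation}\label{eq:mr}
m\le r+r^2/\psi.
\end{equation}
With Lemma~\ref{lem:r}(ii), this shows that $r\to\infty$ in case (I).

From $tr\le\theta_1$ and \eqref{eq:theta} we get $\eta\le2/(r-1)$ and $V\le\zeta P+(1-\zeta)\eta$. If $V>\eta$, then $P>\eta$, and
\[
\zeta(P-\eta)\ge V-\eta,\qquad(1-\zeta)(P-\eta)\le P-V\le T.
\]
So $\zeta T/(1-\zeta)\ge V-\eta$, which also holds trivially if $V\le\eta$. Now \eqref{eq:zeta} gives
\begin{equation}\label{eq:psi}
\psi\Bigl(1-\frac\eta V\Bigr)\Bigl(1-\frac1r\Bigr)\le1-\frac1m.
\end{equation}
In case (I) we have $\eta\to0$, and $V>\psi-1$ then forces $\psi\to1$.

In case (II) there is no dominating vertex, so $m>r\ge m/c_2\ge m/(m-1)$. Thus $c_2\ge2$, $m\ge3$, $\eta$ is bounded, and $V\to\infty$. If $\dist(x,y)=3$, then the row $H(x,\cdot)$ sums to $1$ over a line through $y$. So $1/\rho=s+1-\psi$ is an integer, and hence so is $\psi$. Suppose $\psi\ge2$. Then \eqref{eq:psi} gives $r\le2m/(m+1)+o(1)$, so $r<2$. Now \eqref{eq:mr} gives $m=3$. But then $r\le\frac32+o(1)$, which contradicts~\eqref{eq:mr}.
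\end{proof}

Next we look at a vertex $y\notin Q$. Here $F_y=\emptyset$, and $N_y$ induces a $\delta$-regular subgraph by~\eqref{eq:N}. Put
\[
\beta=\frac{|N_y|}\Lambda,\qquad\Theta=\rho|B_y|=(1-\beta)\Lambda>0,\qquad\xi=\frac{k-\theta_1}c.
\]
Then $|M_y|=\psi\Lambda+P|N_y|$. For $x\in M_y$ define
\[
\omega(x)=1-\frac{n_x(\Gamma(y))}c=\frac{\rho\,n_x(\Gamma_3(y))}c\in[0,1],
\]
and let $\omega=0$ outside $M_y$.

\begin{lemma}\label{lem:omega}
For $y\notin Q$ the following hold.
\begin{enumerate}
\item $\sum_x\omega(x)=\psi\Theta$.
\item $\sum_{x\in N_{z'}}\omega(x)=\Theta$ for every $z'\in Q\cap\Gamma(y)$.
\item $\sum_x\omega(x)(1-\omega(x))\ge\beta\xi\Theta$. Hence $\sum_x\omega(x)^2\le(\psi-\beta\xi)\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex of $B_y$ has $c_3$ neighbors in $M_y$, which gives (i). It also lies in $M_{z'}$, so it has $c$ neighbors in $N_{z'}$, all of them in $M_y$. This gives (ii).

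Write $U(x)=n_x(\Gamma(y))$. Then $\sum_{M_y}U=(k-\delta)|N_y|$, and the inequality $\Phi_{\theta_1}(N_y)\le0$ reads
\[
\sum_{M_y}U^2\le c|N_y|\bigl(\theta_1-\delta+(k-\theta_1)\beta\bigr).
\]
So $\sum_{M_y}U(c-U)\ge c|N_y|(k-\theta_1)(1-\beta)$, which is (iii).
\end{proof}

For $y\in\Gamma(z)$, let $\bar n(y)$ be the average of $n_x(y)$ over $x\in F_z$. By~\eqref{eq:N},
\begin{equation}\label{eq:nbar}
L\bar n=t\bar n+\delta\one,\qquad\one\T\bar n=k.
\end{equation}
In case (I) we have $r\le\theta_1/t=o(m)$ and $k-tr=(1-o(1))k$. Also $c_2\Lambda\le2k^2$ by \eqref{eq:basic} and~\eqref{eq:psi1}. So $c_2f=O(kr)$, and
\begin{equation}\label{eq:second}
\|A\one_{F_z}\|^2\le f(k+c_2f)=O(kfr).
\end{equation}

\begin{lemma}\label{lem:twin}
In case \textup{(I)}, let $y\in\Gamma(z)\setminus Q$, and let $z'\ne z$ be a neighbor of $y$ in $Q$. Then $z'\sim z$ and $\bar n(z')\ge(1-o(1))m$, uniformly in $y$ and $z'$.
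\end{lemma}

\begin{proof}
By Lemma~\ref{lem:omega}(i) and (ii), the sum of $\omega$ over $N_z\cap N_{z'}$ is at least $(2-\psi)\Theta$. We have $\xi\ge2-o(1)>\psi$. So Lemma~\ref{lem:omega}(iii) and the Cauchy--Schwarz inequality give
\[
|N_z\cap N_{z'}|\ge(2-\psi)^2\Lambda\,\frac{1-\beta}{\psi-\beta\xi}\ge\frac{(2-\psi)^2}{\psi}\Lambda=(1-o(1))\Lambda.
\]
As $|N_z|=kf/r=(1+o(1))\Lambda$, it follows that $|N_z\setminus N_{z'}|=o(kf/r)$. By \eqref{eq:second} and the Cauchy--Schwarz inequality, only $o(kf)$ edges join $F_z$ to $N_z\setminus N_{z'}$. Hence the average of $n_x(\Gamma(z'))$ over $x\in F_z$ is $(1-o(1))k$.

If $z'\not\sim z$, this average is $c\le(\frac12+o(1))k$, which is impossible. So $z'\sim z$, and the average is $\delta+t\bar n(z')$. The claim follows from $\delta=o(k)$ and $k\ge tm$.
\end{proof}

\begin{proposition}\label{prop:delta}
We have $\delta=0$.
\end{proposition}

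\begin{proof}
Suppose $\delta>0$, so that we are in case (I). Let $R=\Gamma(z)\setminus Q$ and $S=\Gamma(z)\cap Q$. The set $R$ is non-empty by~\eqref{eq:psi1}, and $\bar n$ vanishes on it. By~\eqref{eq:nbar}, the values of $\bar n$ on the neighbors in $S$ of any $y\in R$ sum to $\delta$. Each of these values is at least $(1-o(1))m$ by Lemma~\ref{lem:twin}. So at most $(1+o(1))\delta|R|/m$ edges join $R$ to $S$. By~\eqref{eq:local} with $g=\one_R$, there are at least $\delta|R||S|/k$ such edges. Hence $|R|=(1-o(1))k$.

Summing over the edges inside $\Gamma(z)$ and using \eqref{eq:nbar}, we obtain
\[
\delta(\|\bar n\|^2-k)=\bar n\T(a_1I-L)\bar n=\sum_{yy'}\bigl(\bar n(y)-\bar n(y')\bigr)^2\ge(1-o(1))m\delta|R|.
\]
Thus $\|\bar n\|^2\ge(1-o(1))km$.

On the other hand, $f\bar n(y)=\sum_{x\in F_y}n_x(z)$. If $y$ is not dominating, then $|F_y|\le f$, so $f\bar n(y)^2\le\sum_{x\in F_y}n_x(z)^2$. By~\eqref{eq:second}, these vertices contribute $O(kr)=o(km)$ to $\|\bar n\|^2$. If there are dominating vertices, they contribute at most $cm=o(km)$ by Lemma~\ref{lem:r}(ii). This is a contradiction.
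\end{proof}

\section{Graphs with smallest eigenvalue $-k/(a_1+1)$}

We now have $\delta=0$, $c=m$, $k=sm$, $a_1=t$, $|X|=(s+1)\Lambda$ and $P=s-\psi$. By Lemma~\ref{lem:r}, no vertex of $C$ is dominating, so every fiber has size less than $\Lambda$.

\begin{lemma}
We have $\psi=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:psi}, we may assume that we are in case (I). Take $y\in\Gamma(z)\setminus Q$. By~\eqref{eq:nbar}, $\bar n$ vanishes on all neighbors of $y$ in $\Gamma(z)$. So by Lemma~\ref{lem:twin}, $z$ is the only neighbor of $y$ in $Q$. Thus $N_y=F_z$ and $N_z\subseteq M_y$, and
\[
|M_y\setminus N_z|=\psi\Lambda+(s-\psi)f-(\Lambda+tf)=(\psi-1)(\Lambda-f).
\]
If $\psi>1$, choose $x\in M_y\setminus N_z$. By~\eqref{eq:M}, it has $m$ neighbors in $N_z$ and $m/\rho=m(s+1-\psi)$ neighbors in $B_y$. As $k=sm$, this gives $\psi\ge2$, contrary to $\psi\to1$.
\end{proof}

Write $\mu=c_2$. Then $\rho=1/s$, $w_i=(-1/s)^i$, $b_2=s(m-\mu)$, $a_2=\mu t$ and $c_3=m$. These are the parameters of a regular near hexagon, although $X$ need not be geometric. By Lemma~\ref{lem:r}, $m>r\ge m/\mu$, so $\mu\ge2$. Equation~\eqref{eq:quadratic} becomes $(\theta-t)(\theta-\mu t)=s(m-\mu)$. Since $\theta_1-t\ge t(m-\mu)/\mu$, we get
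\begin{equation}\label{eq:window}
\frac{tm}\mu\le\theta_1\le\mu t\Bigl(1+\frac s{t^2}\Bigr),\qquad\text{and so}\qquad m\le\mu^2\Bigl(1+\frac s{t^2}\Bigr).
\end{equation}
We show that $Q$ behaves like a quad of a near polygon. Lemma~\ref{lem:big} below is modeled on the theory of quads in~\cite{SY,BW}.

\begin{lemma}\label{lem:quad}
Let $h=1+s(\mu-1)$. The set $Q$ induces a strongly regular graph with parameters $((s+1)h,\,s\mu,\,t,\,\mu)$, and $H\one_Q=h\one$. Moreover $s\to\infty$.
\end{lemma}

\begin{proof}
We first claim that a vertex $y\notin Q$ with a neighbor in $C$ has only one neighbor in $Q$. Suppose it has two or more. As $\psi=1$, Lemma~\ref{lem:omega} shows that $\omega$ is supported on $N_{z'}$ for every $z'\in Q\cap\Gamma(y)$. Given $x\in N_y$, choose such a $z'\ne\phi x$. If $z'\not\sim\phi x$, then $x$ has $m$ neighbors in $N_{z'}$. Otherwise it has $t\,n_x(z')\le t\,n_x(\Gamma(y))=0$ of them. Hence
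\[
m|N_y|\ge\sum_{x\in N_y}\sum_{x'\sim x}\omega(x')=m\sum_{x'}\omega(x')(1-\omega(x'))\ge m|N_y|\xi(1-\beta).
\]
The Cauchy--Schwarz inequality on $M_y$ gives $1-\beta\le(1+t\beta)(1-\beta\xi)$. As $\beta>0$, this means $t\beta\xi\le s-\xi=\theta_1/m$. So $1\ge\xi-\beta\xi\ge s(1-\theta_1/(tm))$, that is, $\theta_1\ge t^2m/s$. This contradicts $\theta_1=o(k)$ in case (I). In case (II) it contradicts \eqref{eq:window}, since $\mu\le m-1$. The claim is proved.

Let $y\in Q$ have $d$ neighbors in $Q$. By the claim, each of its other neighbors $y'$ has $|N_{y'}|=|F_y|$. We evaluate $\sum_{y'\sim y}|N_{y'}|$ by~\eqref{eq:sizes}, and also by $A^2=kI+tA+\mu A_2$:
\[
d\Lambda+t|N_y|+(k-d)|F_y|=k|F_y|+t|N_y|+\mu|M_y|.
\]
Since $|M_y|=s(\Lambda-|F_y|)>0$, we get $d=s\mu$. Summing \eqref{eq:sizes} over $Q$ gives $s\mu|X|=|Q|\Lambda+t|X|$, so $|Q|=(s+1)h$.

Therefore $\one_Q\T G\one_Q$ equals $-\rho$ times the number of ordered pairs in $Q$ at distance three. As $G\succeq0$, there are no such pairs and $G\one_Q=0$. Thus $H\one_Q=h\one$. Each vertex of $Q$ starts at least $s\mu(s\mu-1-t)=\mu s^2(\mu-1)$ induced paths of length two in $Q$. They end at $s^2(\mu-1)$ vertices, each reached at most $\mu$ times. So equality holds throughout, and $Q$ is strongly regular as stated.

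Finally, the entrywise cube of the Gram matrix of $Q$ is positive semidefinite, and its row sums are $(1-s^{-2})(1-(\mu-1)s^{-2})$. So $\mu\le s^2+1$. In case (I), \eqref{eq:window} gives $\mu\to\infty$, and hence $s\to\infty$.
\end{proof}

\begin{lemma}\label{lem:big}
We have $m=\mu^2-\mu+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quad}, a vertex outside $Q$ has at most one neighbor in $Q$, called its \emph{foot}. Let $Y$ be the set of vertices outside $Q$ that have a foot, and let $Z$ be the set of those that do not.

Let $y\in Y$ have foot $v$. Since $H\one_Q=h\one$, exactly $s^2(\mu-1)$ vertices of $Q$ are at distance three from $y$. So $\dist(y,v')=1+\dist(v,v')$ for all $v'\in Q$. In particular, adjacent vertices of $Y$ have equal or adjacent feet. The vertex $y$ has $t$ neighbors with foot $v$, and $\mu-1$ neighbors with foot $v'$ for each $v'\in Q\cap\Gamma(v)$. It therefore has $sj$ neighbors in $Z$, where $j=m-1-\mu(\mu-1)$. Suppose that $j>0$.

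Let $x\in Z$. From $H\one_Q=h\one$ we get $|Q\cap\Gamma_2(x)|=h$. For $v\in Q$, expanding the squared norm shows that $\mu\uu_v+\sum_{v'\in Q\cap\Gamma(v)}\uu_{v'}=0$. Taking inner products with $\uu_x$, we see that $Q\cap\Gamma_2(x)$ is independent. So $x$ has $\mu h$ neighbors in $Y$, and two of them can be adjacent only if they have the same foot. It has $k-\mu h=s(j+1)-\mu$ neighbors in $Z$. For $v\in Q\cap\Gamma_2(x)$, these include all $a_2=\mu t$ neighbors of $x$ in $\Gamma_2(v)$. Hence $j\ge\mu-1$.

Let $e=|Y|sj=|Z|\mu h$ be the number of edges between $Y$ and $Z$. For $i=1,2$, let $\Delta_i$ count the triangles with $i$ vertices in $Y$ and $3-i$ vertices in $Z$. Then
\[
et=2\Delta_1+2\Delta_2,\qquad2\Delta_1\le|Z|(k-\mu h)t,\qquad2\Delta_2\le|Y|t^2.
\]
Dividing by $et$ gives
\begin{equation}\label{eq:triangles}
1<\frac{j+1}{\mu(\mu-1)}+\frac1j.
\end{equation}
In case (I) we have $\mu\to\infty$, and $\mu-1\le j=o(\mu^2)$ by~\eqref{eq:window}. This contradicts~\eqref{eq:triangles}.

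In case (II) the common neighbors of an edge lie on its line, so $\Delta_2=0$, and the term $1/j$ may be omitted. Then $m>2\mu(\mu-1)\ge\mu^2$. As $m$ is a constant integer and $s\to\infty$, this contradicts~\eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu=2$, then $m=3$ and $X$ has intersection array $\{3s,2s,s;1,2,3\}$. For $s>3$, Egawa's theorem~\cite{Egawa} says that the only such graph is $H(3,s+1)$, which we excluded. So $\mu\ge3$.

By Lemma~\ref{lem:big}, $X$ has classical parameters $(3,\mu-1,0,s)$, with $\theta_1=s\mu-1$ and $\theta_2=s-\mu$. It is therefore $Q$-polynomial for the natural order of its eigenvalues \cite[Corollary~8.4.2]{BCN}. So the Krein parameter $q_{11}^3$ vanishes, and the entrywise square of a $\theta_1$-eigenvector is orthogonal to every $(-m)$-eigenvector \cite[Section~2.3]{BCN}.

Let $g=E_1\one_{F_z}$, and write $\|g\|^2=\one_{F_z}\T g=\varepsilon f$. The $(-m)$-eigenvector $x\mapsto w_{\dist(z,\phi x)}$ equals $1$ on $F_z$ and is at least $-1/s$ elsewhere. Hence
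\[
0\ge\Bigl(1+\frac1s\Bigr)\sum_{x\in F_z}g(x)^2-\frac{\varepsilon f}s\ge\Bigl(1+\frac1s\Bigr)\varepsilon^2f-\frac{\varepsilon f}s,
\]
and so $\varepsilon\le1/(s+1)$. We have $(\theta_1+m)(\theta_1-\theta_2)=\mu(\mu-1)(s+\mu-1)(s+1)$. By \eqref{eq:Phi} and Lemma~\ref{lem:fiber}(i),
\[
\mu(\mu-1)(s+\mu-1)\ge\frac{k(m-r)(tr-\theta_2)}{k-tr}.
\]
Now $r\le\theta_1/t=(1+o(1))\mu$ and $m\ge7\mu/3$, so $r\le m/2$ and $k-tr\le(s+1)(m-r)$. Also $tr-\theta_2\ge t(r-1)\ge t(\mu-1)^2/\mu$. Since $m(\mu-1)\ge\mu^3/2$ for $\mu\ge3$, we conclude that
\[
s+\mu>\frac{st}{s+1}\cdot\frac{m(\mu-1)}{\mu^2}\ge\frac{st\mu}{2(s+1)}.
\]
Thus $1/\mu+1/s>t/(2(s+1))$. This is false for $\mu\ge3$ and large $s$.
\end{proof}

\section{Examples and further questions}\label{sec:examples}

\subsection{Graphs that are not pseudocores}

The map $(x_1,x_2,x_3)\mapsto(x_1,x_2+x_3,0)$ on $\mathbb Z_q^3$ retracts $H(3,q)$ onto $H(2,q)$. So the Hamming graphs must appear in Theorem~\ref{thm:main}. The next example adapts the diameter-five construction of \cite[Proposition~19]{GKK}, and shows that $k_0>24$.

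\begin{proposition}\label{prop:golay}
The coset graph of the extended ternary Golay code, which has intersection array $\{24,22,20;1,2,12\}$, is not a pseudocore.
\end{proposition}

\begin{proof}
The code is self-dual. So the graph is the Cayley graph of $\mathbb F_3^6$ with connection set $\{\pm v_1,\dots,\pm v_{12}\}$, where the $v_i$ are the columns of a generator matrix. The code has two words of weight six with complementary supports. They correspond to linear forms $\lambda_1,\lambda_2$ such that exactly one of $\lambda_1(v_i),\lambda_2(v_i)$ is non-zero for each $i$. Hence $x\mapsto\lambda_1(x)v_1+\lambda_2(x)v_2$ is an endomorphism. Its image is the span of $v_1$ and $v_2$, which induces $H(2,3)$.
\end{proof}

\begin{question}
Is this the only non-bipartite distance-regular graph of diameter three, other than the Hamming graphs, that is not a pseudocore?
\end{question}

A positive answer would remove the finitely many possible exceptions from Corollary~\ref{cor:main}.

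\subsection{Larger diameter}

Ge, Knauer and Koolen \cite[Question~20]{GKK} asked whether non-bipartite antipodal distance-regular graphs of diameter at least six are pseudocores. Their passage to the antipodal quotient, combined with Theorem~\ref{thm:main}, answers this in diameter six up to finitely many graphs.

\begin{corollary}\label{cor:six}
Every non-bipartite antipodal distance-regular graph $X$ of diameter six and valency at least $k_0$ is a pseudocore.
\end{corollary}

\begin{proof}
The graph $X$ is a proper cover of its antipodal quotient $\overline X$, a non-bipartite distance-regular graph of diameter three with the same valency \cite[Section~4.2]{BCN}. Triangles and quadrangles of $\overline X$ lift to $X$. They generate the fundamental group of a Hamming graph, so $\overline X$ is not a Hamming graph. By Theorem~\ref{thm:main}, it is a pseudocore.

By \cite[Corollary~4 and Lemma~8]{GKK}, an endomorphism $\phi$ of $X$ maps antipodal classes into antipodal classes. It therefore induces an endomorphism $\overline\phi$ of $\overline X$. If $\overline\phi$ is an automorphism, then $\phi$ is injective on neighborhoods, and so it is an automorphism. Otherwise the image of $\phi$ is a connected part of the preimage of a clique. That preimage is a disjoint union of cliques, so the image is a clique.
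\end{proof}

The counterexamples to core-completeness found in~\cite{GKK} give only one graph in each even diameter. Corollary~\ref{cor:main} suggests the following.

\begin{question}
For fixed $D\ge4$, are all but finitely many distance-regular graphs of diameter $D$ core-complete?
\end{question}

\end{document}
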